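\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}[1]{\|#1\|_{\mathbb A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of dense Fermat]{Generalised Fermat equations in dense variables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B30 (primary); 11D41, 11P05, 11T23 (secondary)}
\keywords{Generalised Fermat equations, finite rings, Wiener norm}

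\begin{abstract}
Chow, Lim and Mudgal found the optimal density beyond which a subset of $\bF_q$ or $\bZ/N\bZ$ contains many solutions to a generalised Fermat equation, for suitably rough $q$ and $N$. We give one short, self-contained proof of both of their theorems. It replaces Semchankau's wrappers by exponentials of convolutions, and needs no Bohr sets, almost-periodicity, regularity lemma or Weil bound. It also gives a polynomial lower bound for the proportion of solutions, and allows the primes dividing $N$ to have any multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with how dense a subset of a finite ring can be while containing few solutions to a diagonal equation. The model case is
\begin{equation}\label{model}
x+y=z^2
\end{equation}
over $\bF_p$. Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{CGS} noticed that positive density does not force a solution. Indeed, there is none among the residues $x\in(0,p/4)$ whose squares lie in $(p/2,p)$, and these have density $1/8+o(1)$. Lindqvist \cite{Lin} showed that colourings with a bounded number of colours nevertheless have many monochromatic solutions. Chow, Lim and Mudgal \cite{CLM} then proved that $1/8$ is the true density threshold. Our argument gives their conclusion in the following form.

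\begin{corollary}\label{modelcor}
Let $\kappa\in(0,1)$, and let $p$ be a prime that is large in terms of $\kappa$. Then any $A\subseteq\bF_p$ with $|A|\ge(1/8+\kappa)p$ contains at least $(\kappa/15)^{12}p^2$ solutions to \eqref{model}.
\end{corollary}

The main results of \cite{CLM} are two theorems on general diagonal equations, one over finite fields and one over cyclic rings. The purpose of this paper is to give a simpler proof of them. Both are contained in the next statement.

\begin{theorem}\label{main}
Let $s\ge3$ and $1\le i_1<\dots<i_r$ be integers, and let $[s]=I_1\cup\dots\cup I_r$ be a partition with $|I_j|=k_j\ge1$. Let $\kappa\in(0,1)$ and $\Omega\ge1$, and put
\[
\theta=\prod_{1\le j\le r}\frac1{rk_j},\qquad \eps=\Big(\frac{\kappa}{5s}\Big)^{4s}.
\]
There exists $p_0=p_0(s,i_r,\kappa,\Omega)$ with the following property.

Let $R$ be a finite, commutative ring with at most $\Omega$ maximal ideals, such that every prime divisor of $|R|$ is at least $p_0$. If $u\in R$, $c_1,\dots,c_s\in R^\times$, and $A\subseteq R$ satisfies $|A|\ge(\theta+\kappa)|R|$, then the equation
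\begin{equation}\label{fermat}
\sum_{1\le j\le r}\ \sum_{n\in I_j}c_nx_n^{i_j}=u
\end{equation}
has at least $\eps|R|^{s-1}$ solutions $(x_1,\dots,x_s)\in A^s$.
\end{theorem}

The restriction $\kappa<1$ is harmless, as otherwise there is no such set $A$. Taking $R=\bF_q$ and $\Omega=1$ gives \cite[Theorem 1.2]{CLM}, and Corollary \ref{modelcor} is the case $(i_1,i_2)=(1,2)$, $(k_1,k_2)=(2,1)$. If $N=p_1^{m_1}\cdots p_t^{m_t}$, then $\bZ/N\bZ$ has $t$ maximal ideals, so we also obtain \cite[Theorem 1.4]{CLM}, without its hypothesis that $m_1,\dots,m_t\le\Omega$. In both cases, $\eps$ is now polynomial in $\kappa$ and independent of $i_r$ and $\Omega$.

The proof in \cite{CLM}, which is the only earlier one that we know, rests on Semchankau's wrapping lemma \cite{Sem}. This encloses most of each set of powers in a union of Bohr sets, by smoothing over a further Bohr set and applying an almost-periodicity theorem of Croot, \L aba and Sisask \cite{CLS}. One then needs Fourier estimates for Bohr sets in each of the two settings, power-saving character sum bounds, a slicing argument for composite moduli, and the Pollard--Kneser inequality of Green and Ruzsa \cite{GR}. Wrappers also underlie the related work of Semchankau and Shkredov \cite{SS} and of Soe and Souza \cite{SoS}, while Shao \cite{Shao} uses a weak regularity lemma for a similar purpose. Lim \cite{Lim} had earlier treated sums of five or more squares by transference. None of this machinery is used below.

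The threshold $\theta$ cannot be lowered, and small primes must be excluded; see \cite[Examples 1.6 and 1.7]{CLM}. Nor can the remaining hypothesis involving $\Omega$ simply be deleted.

\begin{example}
Let $N$ be odd and squarefree, and let $u$ be a quadratic non-residue modulo every prime divisor of $N$. Then $u-z^2$ is always a unit, so $x^2-y^2+z^2=u$ has exactly $N\varphi(N)$ solutions in the whole of $\bZ/N\bZ$. The ratio $\varphi(N)/N$ can be arbitrarily small, however large the prime divisors of $N$ are required to be.
\end{example}

\medskip

We retain the outline of \cite{Sem, CLM}: wrap, equidistribute, and combine the AM--GM inequality with Cauchy--Davenport. What is new is the construction of the wrappers. Let $h(y)$ be the normalised number of ways in which the last $s-1$ terms of \eqref{fermat} can sum to $u-y$, with variables in $A$. If there are few solutions, then $h$ is small at most of the values that the first term takes on $A$. For a suitable large constant $M$, the function
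\[
w=e^{-Mh}
\]
is then close to $1$ at most of these values. Letting the first term range over the whole ring with weight $w$ still gives few solutions, because $wh\le1/M$. As $s\ge 3$, the function $h$ is a convolution, so its Fourier coefficients have bounded $\ell^1$ norm, and the same is then true of $w$. We do this for each variable in turn. The resulting norms do not grow with $|R|$, so the weak character sum bound given by Weyl differencing is enough, and that bound holds in fields and rings alike.

The construction has precedents. Composing a dual function with a polynomial is a device of Green and Tao \cite{GT}, which Gowers \cite{Gow} developed using algebra norms. Exponential weights appear in Lee's work \cite{Lee} on the large spectrum. Enlarging summands one at a time, while keeping a point out of their sumset, is familiar from the theory of maximal trios \cite{BDM}.

\subsection*{Organisation}
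In \S2 we prove the two classical facts that we need. The wrappers are constructed in \S3, and Theorem \ref{main} is deduced in \S4.

\subsection*{Notation}
We put $[s]=\{1,\dots,s\}$. Rings have an identity $1\ne0$, and $R^\times$ is the group of units of $R$. Characters of a ring are additive. The symbol $\bE$ denotes the average over the ambient group or ring. A subset $X$ has indicator function $\one_X$ and density $\mu(X)=\bE\one_X$.

\section{Preliminaries}

In this section and the next, $G$ is a finite abelian group. If $p$ is the least prime divisor of $|G|$, then every proper subgroup has density at most $1/p$, by Lagrange's theorem. For $f,g:G\to\bC$ and a character $\chi$, put
\[
\widehat f(\chi)=\bE_x f(x)\overline{\chi(x)},\qquad (f*g)(x)=\bE_y f(y)g(x-y).
\]
Thus $f=\sum_\chi\widehat f(\chi)\chi$ and $\widehat{f*g}=\widehat f\,\widehat g$.

\subsection{The Wiener norm}
The Wiener norm of $f$ is
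\[
\wn f=\sum_\chi|\widehat f(\chi)|.
\]
It is unchanged when $f(x)$ is replaced by $f(u-x)$. Multiplying Fourier expansions gives $\wn{fg}\le\wn f\wn g$, so the exponential series gives
\begin{equation}\label{exp}
\wn{e^f}\le e^{\wn f}.
\end{equation}
Suppose that $m\ge2$, and that $g_1,\dots,g_m:G\to[0,K]$ have mean at most $1$. Then $|\widehat{g_n}|\le1$ for all $n$, so Cauchy--Schwarz and Parseval give
\begin{equation}\label{conv}
\wn{g_1*\dots*g_m}\le\sum_\chi|\widehat{g_1}(\chi)\widehat{g_2}(\chi)|\le(\bE g_1^2)^{1/2}(\bE g_2^2)^{1/2}\le K.
\end{equation}

\subsection{Popular Cauchy--Davenport}
Results of the following kind appear in \cite[Lemma 3.3]{LP}, \cite[Theorem 4.1]{Lim} and \cite[Lemma 2.3]{CLM}. We argue directly with Dyson's transform, the tool behind the inequalities of Pollard \cite{Pol} and Green--Ruzsa \cite{GR}. See \cite{Tao} for a similar shrinking of one summand in connected groups.

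\begin{lemma}\label{CD}
Let $s\ge1$ and $\delta\in(0,1]$, and suppose that every prime divisor of $|G|$ exceeds $2/\delta$. Let $W_1,\dots,W_s\subseteq G$ each have density at least $\delta$, with
\[
\mu(W_1)+\dots+\mu(W_s)\ge1+(s-1)\delta.
\]
Then $\one_{W_1}*\dots*\one_{W_s}\ge(\delta^2/2)^{s-1}$ everywhere on $G$.
\end{lemma}

\begin{proof}
Put $\gamma=\delta^2/2$, $X=W_1$ and $Y=W_s$. We induct on $s$ and, for fixed $s$, on $|Y|$. If $X=G$, as is forced when $s=1$, then the convolution is constant and at least $\delta^{s-1}$. Assume therefore that $s\ge2$ and $X\ne G$. Let
\[
T=\{t:\mu(X\cap(Y+t))\ge\gamma\},\qquad D=\{t:\mu(Y\cap(Y+t))\ge\gamma\}.
\]
The two densities here have averages $\mu(X)\mu(Y)$ and $\mu(Y)^2$ over $t\in G$. Hence $T$ is non-empty, and $\mu(Y)^2\le\mu(D)\mu(Y)+\gamma$. The latter gives $\mu(D)\ge\delta/2$, so $D$ generates $G$.

If $Y+t\subseteq X$ for every $t\in T$, then $T+D\subseteq T$. This would force $T=G$, and so $X=G$. After translating $Y$, which affects neither the hypotheses nor the conclusion, we may thus assume that
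\[
\gamma\le\mu(X\cap Y)<\mu(Y).
\]
Replace $(X,Y)$ by $(X\cup Y,X\cap Y)$. This preserves the sum of the densities, and it does not increase the convolution at any point, since
\[
\one_X*\one_Y=\one_{X\cup Y}*\one_{X\cap Y}+\one_{X\setminus Y}*\one_{Y\setminus X}.
\]
If $\mu(X\cap Y)\ge\delta$, then we are done by the induction on $|Y|$. Otherwise, the first $s-1$ sets now have total density at least $1+(s-2)\delta$. By the induction on $s$, their convolution is everywhere at least $\gamma^{s-2}$. Convolving with $\one_{X\cap Y}$ gives at least $\gamma^{s-1}$.
\end{proof}

\subsection{Weyl's bound}
From now on, $R$ is a finite, commutative ring and $p$ is the least prime divisor of $|R|$. The integers $1,\dots,p-1$ are coprime to $|R|$, so they are units in $R$. The next lemma is Weyl's differencing argument; see Bergelson and Best \cite{BB} for polynomial averages over rings of this generality.

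\begin{lemma}\label{weyl}
Let $1\le d<p$, and let $\chi_1,\dots,\chi_d$ be characters of $R$, not all trivial. Then
\[
|\bE_x\,\chi_1(x)\chi_2(x^2)\cdots\chi_d(x^d)|\le2p^{-1/2^d}.
\]
\end{lemma}

\begin{proof}
For $d=1$ the average vanishes. By induction, we may assume that $d\ge2$ and that $\chi_d$ is non-trivial. Writing $F(x)$ for the product, we have
\[
F(x+t)\overline{F(x)}=F(t)\prod_{1\le i<d}\chi_{i,t}(x^i),
\quad\text{where}\quad
\chi_{i,t}(y)=\prod_{i<l\le d}\chi_l\big(\tbinom li t^{l-i}y\big).
\]
Each $\chi_{i,t}$ is a character, and $\chi_{d-1,t}(y)=\chi_d(dty)$. The $t$ for which $\chi_{d-1,t}$ is trivial form an additive subgroup. This subgroup omits $1$, as $d$ is a unit, so it has density at most $1/p$. Applying the induction hypothesis for all other $t$, we obtain
\[
|\bE F|^2\le\bE_t\big|\bE_xF(x+t)\overline{F(x)}\big|\le p^{-1}+2p^{-1/2^{d-1}}\le4p^{-1/2^{d-1}}.\qedhere
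\]
\end{proof}

\section{Exponential wrapping}

The following result takes the place of Semchankau's wrapping lemma, as formulated in \cite[Theorem 3.1]{CLM}. One should think of $w_n$ as a smoothed indicator function of a set that carries nearly all of the mass of $f_n$.

\begin{theorem}\label{wrap}
Let $s\ge3$, $K\ge1$ and $\eps,\eta\in(0,1]$. Let $f_1,\dots,f_s:G\to[0,K]$ have mean at most $1$, and let $u\in G$ satisfy $(f_1*\dots*f_s)(u)\le\eps$. Then there exist $w_1,\dots,w_s:G\to[0,1]$ such that
\begin{equation}\label{cover}
\wn{w_n}\le e^{K/\eps},\qquad \bE f_n(1-w_n)\le\eta\qquad(1\le n\le s)
\end{equation}
and
\begin{equation}\label{few}
(w_1*\dots*w_s)(u)\le\eps\eta^{-s}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\eps_n=\eps\eta^{-n}$. We choose the $w_n$ in turn, maintaining the inequality
\begin{equation}\label{hybrid}
(w_1*\dots*w_n*f_{n+1}*\dots*f_s)(u)\le\eps_n.
\end{equation}
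For $n=0$ this is the hypothesis, and for $n=s$ it is \eqref{few}. Having chosen $w_1,\dots,w_{n-1}$, define
\[
h(y)=(w_1*\dots*w_{n-1}*f_{n+1}*\dots*f_s)(u-y),\qquad w_n=e^{-h/\eps_n}.
\]
As $h\ge0$, the function $w_n$ takes values in $[0,1]$. The convolution defining $h$ has $s-1\ge2$ factors, so \eqref{exp} and \eqref{conv} give $\wn{w_n}\le e^{K/\eps_n}\le e^{K/\eps}$.

The case $n-1$ of \eqref{hybrid} says that $\bE f_nh\le\eps_{n-1}$. Since $1-e^{-z}\le z$ for $z \ge 0$,
\[
\bE f_n(1-w_n)\le\eps_n^{-1}\,\bE f_nh\le\eta.
\]
Finally, since $ze^{-z}\le1$, we have $\bE w_nh\le\eps_n$, which is \eqref{hybrid}.
\end{proof}

\section{Finite, commutative rings}

We record two properties of power maps, and then prove Theorem \ref{main}.

\subsection{Distribution of powers}
The first lemma is the usual Fourier expansion; compare \cite[Lemma 4.1]{CLM}.

\begin{lemma}\label{equi}
Let $1\le i_1<\dots<i_r<p$, let $b_1,\dots,b_r\in R^\times$, and let $g_1,\dots,g_r:R\to\bC$. Then
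\[
\Big|\bE_x\prod_{j=1}^r g_j(b_jx^{i_j})-\prod_{j=1}^r\bE g_j\Big|\le2p^{-1/2^{i_r}}\prod_{j=1}^r\wn{g_j}.
\]
\end{lemma}

\begin{proof}
The first average equals
\[
\sum_{\chi_1,\dots,\chi_r}\widehat{g_1}(\chi_1)\cdots\widehat{g_r}(\chi_r)\,\bE_x\,\chi_1(b_1x^{i_1})\cdots\chi_r(b_rx^{i_r}).
\]
The term in which every $\chi_j$ is trivial is $\prod_j\bE g_j$. Lemma \ref{weyl} applies to all other terms with $d=i_r$, because $y\mapsto\chi_j(b_jy)$ is non-trivial whenever $\chi_j$ is.
\end{proof}

\begin{lemma}\label{fibres}
Suppose that $R$ has at most $\Omega$ maximal ideals. Then $\mu(R\setminus R^\times)\le\Omega/p$, and for $1\le i<p$ the map $x\mapsto x^i$ is at most $i^\Omega$-to-one on $R^\times$.
\end{lemma}

\begin{proof}
Every non-unit lies in a maximal ideal, and each of these has density at most $1/p$. This proves the first claim.

For the second, the value of $x^i$ leaves at most $i$ possibilities for $x$ in each residue field. It remains to show that units $x,y$ with $x^i=y^i$ are equal if they agree in every residue field. In each such field, the sum $S=x^{i-1}+x^{i-2}y+\dots+y^{i-1}$ reduces to $ix^{i-1}\ne0$. Hence $S$ is a unit, and $(x-y)S=0$ gives $x=y$.
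\end{proof}

\subsection{Dense Fermat over finite, commutative rings}
We turn to the proof of Theorem \ref{main}. Put
\[
\eta=\frac{\kappa}{4s},\qquad K=i_r^\Omega,\qquad p_0=\big(2\Omega\eta^{-1}e^{sK/\eps}\big)^{2^{i_r}}.
\]
As $p\ge p_0$ and $r\le s$, we have
\begin{equation}\label{large}
p>i_r,\qquad p>2\Omega/\eta,\qquad 2p^{-1/2^{i_r}}e^{rK/\eps}\le\eta.
\end{equation}
Let $B=A\cap R^\times$, and for $n\in I_j$ define
\[
f_n(y)=\#\{x\in B:c_nx^{i_j}=y\}.
\]
Then $\bE f_n=\mu(B)\le1$, and Lemma \ref{fibres} gives $f_n\le K$ and $\mu(B)\ge\theta+\kappa-\eta$. The number of solutions to \eqref{fermat} in $B^s$ is exactly $|R|^{s-1}(f_1*\dots*f_s)(u)$. Suppose that this is less than $\eps|R|^{s-1}$, and let $w_1,\dots,w_s$ be the functions supplied by Theorem \ref{wrap}.

We first show that the $w_n$ have large means. For each $j$, choose $n_j\in I_j$ for which $\beta_j=\bE w_{n_j}$ is least. We apply Lemma \ref{equi}, whose error term is at most $\eta$ by \eqref{cover} and \eqref{large}. We then discard those $x$ outside $B$, and use the inequality $\prod_j z_j\ge1-\sum_j(1-z_j)$ for $z_j\in[0,1]$. This gives
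\begin{align*}
\beta_1\cdots\beta_r
&\ge\bE_x\one_B(x)\prod_{j=1}^r w_{n_j}(c_{n_j}x^{i_j})-\eta\\
&\ge\mu(B)-\sum_{j=1}^r\bE f_{n_j}(1-w_{n_j})-\eta\\
&\ge\theta+\kappa-(r+2)\eta\ \ge\ \theta+2r\eta,
\end{align*}
where the last line uses \eqref{cover} and $\kappa=4s\eta\ge(3r+2)\eta$. Each $\beta_j$ lies in $[0,1]$, so each is at least $2\eta$. Lowering one factor by $2\eta$ lowers the product by at most $2\eta$, whence $\prod_j(\beta_j-2\eta)\ge\theta$. By the AM--GM inequality,
\begin{equation}\label{amgm}
\sum_{j=1}^r k_j(\beta_j-2\eta)\ge r(k_1\cdots k_r\theta)^{1/r}=1.
\end{equation}

Now let $W_n=\{y\in R:w_n(y)\ge\eta\}$, so that $\eta\one_{W_n}\le w_n\le\one_{W_n}+\eta$. For $n\in I_j$ we have $\mu(W_n)\ge\beta_j-\eta\ge\eta$, and so \eqref{amgm} gives
\[
\mu(W_1)+\dots+\mu(W_s)\ge1+s\eta.
\]
By \eqref{large}, Lemma \ref{CD} applies with $\delta=\eta$. Together with \eqref{few}, it yields
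\[
\eps\eta^{-s}\ge(w_1*\dots*w_s)(u)\ge\eta^s(\one_{W_1}*\dots*\one_{W_s})(u)\ge\eta^s(\eta^2/2)^{s-1}.
\]
Hence $\eps\ge(\eta^4/2)^s$. However, $\eps=(4\eta/5)^{4s}$ and $(4/5)^4<1/2$. This contradiction proves Theorem \ref{main}. \qed

\end{document}
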